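\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\dd}{\,\mathsf{d}}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[Magnetic isoperimetric inequality]{An elementary proof of the isoperimetric inequality for the magnetic Robin Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
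Kachmar and Lotoreichik proved that, for a negative Robin parameter and a moderate homogeneous magnetic field, the disk has the largest ground state energy among the planar domains of the same perimeter that are sub-ordinate to it. We give a short self-contained proof of this theorem, including the case of equality. The theory of inner parallel curves is replaced by an area bound, which follows from Steiner's formula for a triangle.
\end{abstract}

\maketitle

\section{Introduction}

The Rayleigh--Faber--Krahn inequality is the model for many results that single out the disk through its lowest eigenvalue. For the Robin Laplacian with a negative boundary parameter, Antunes, Freitas and Krej\v{c}i\v{r}\'ik \cite{AFK} showed that the disk is the maximizer when the perimeter is fixed. The analogue in higher dimensions was obtained in \cite{BFNT} for convex sets, and general Lipschitz sets are treated in a recent preprint of Zhao \cite{Z}.

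Kachmar and Lotoreichik \cite[Thm.~4.8]{KL} extended the planar result to a homogeneous magnetic field. They assume that the disk has a radial ground state of negative energy, and that the competing domain satisfies a condition on moments of inertia, called sub-ordinacy. This condition holds for convex centrally symmetric domains \cite{KL}, and Dietze, Kachmar and Lotoreichik \cite{DKL} later showed that convexity can be dropped.

The proofs in \cite{AFK,KL} use a test function of the distance to the boundary, following Payne and Weinberger \cite{PW}. Their hard ingredient, which they quote, is that in a simply connected domain of perimeter $L$ the inner parallel curve at distance $t$ has \emph{length} at most $L-2\pi t$. These curves develop corners and break into pieces. The bound rests on Hartman's analysis of their structure \cite{H} (see also \cite{S,DKL}) or on Sz.-Nagy's concavity theorem for parallel sets \cite{N}. The different method of \cite{Z} uses that the eigenvalue of the disk lies below $-\beta^2$, where $\beta$ is the Robin parameter, and this can fail in a magnetic field.

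Here we keep the test function of \cite{KL}, and its treatment of the magnetic term, but we do without the length bound. The ground state in the disk is a power series with non-negative coefficients, so its energy density grows towards the boundary. It is therefore enough to know that the collar of width $t$ has \emph{area} at most $Lt-\pi t^2$. Area, unlike length, can be estimated by an inclusion of sets and passes to the limit by Fatou's lemma. So we may work with a polygon and make it convex by attaching one triangle at a time; each step is a single inclusion. The fiber decomposition, the Sturm--Liouville theory, the boundary regularity and the classical isoperimetric inequality used in \cite{KL} are not needed either.

The area bound itself is classical, being the integral of the length bound. Our induction combines Toussaint's observation that a non-convex polygon has a ``mouth'' \cite{T} with the inclusion--exclusion idea behind the extension of Steiner's formula to non-convex sets (cf.\ \cite{Had,Sch}). We know of no reference for this derivation.

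Section~\ref{sec:setting} fixes the notation and Section~\ref{sec:disk} deals with the disk. The area bound is proved in Section~\ref{sec:collar}, and the isoperimetric inequality, Theorem~\ref{thm:main}, in Section~\ref{sec:main}. Appendix~\ref{app} supplies the proofs of two standard facts on polygons.

\section{The magnetic Robin eigenvalue}\label{sec:setting}

We write $|U|$ for the area and $\per U$ for the perimeter of a planar set $U$. Throughout, $\Omega\subset\R^2$ is a bounded simply connected domain with $C^2$ boundary, $L=\per\Omega$, and $\cB$ is the disk of radius $R=L/2\pi$ centred at the origin.

Let $\beta<0$, $b>0$ and $\Ab(x)=\frac12(-x_2,x_1)$. The lowest eigenvalue of the magnetic Robin Laplacian on $\Omega$ is
\begin{equation}\label{eq:ev}
\lambda_1^{\beta,b}(\Omega)=\inf_{u\in H^1(\Omega)\setminus\{0\}}\frac{\qf_\Omega[u]}{\|u\|^2_{L^2(\Omega)}},
\end{equation}
where, with $\cH^1$ denoting the one-dimensional Hausdorff measure,
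\[
\qf_\Omega[u]=\int_\Omega|(\nabla-\ii b\Ab)u|^2\dd x+\beta\int_{\partial\Omega}|u|^2\dd\cH^1 .
\]
Translating $\Omega$ does not change this eigenvalue, because it adds to $\Ab$ a constant vector $a$, which is absorbed by the factor $e^{\ii b\,a\cdot x}$. As in \cite{KL}, the parameters range over the set
\begin{equation}\label{eq:A}
\cA=\big\{(\beta,b)\in\R_-\times\R_+\colon \lambda_1^{\beta,b}(\cB)<0\text{ and $\cB$ has a radial ground state}\big\}.
\end{equation}

\section{The ground state in the disk}\label{sec:disk}

Fix $(\beta,b)\in\cA$ and write $\lambda_1^{\beta,b}(\cB)=-k^2$ with $k>0$.

\begin{prop}\label{prop:disk}
The disk has a ground state $f(|x|)$, where $f(r)=\sum_{n\ge0}a_nr^{2n}$ is an entire function with $a_0=1$ and all $a_n\ge0$.
\end{prop}

\begin{proof}
Put $a_{-1}=0$, $a_0=1$ and $4n^2a_n=k^2a_{n-1}+\frac{b^2}{4}a_{n-2}$ for $n\ge1$. By induction, $0\le a_n\le(k^2+b)^n/n!$, so $f$ is entire. Since $\Delta|x|^{2n}=4n^2|x|^{2n-2}$, the function $F(x)=f(|x|)$ solves $\Delta F=VF$ with $V=k^2+\frac{b^2}{4}|x|^2>0$.

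A radial ground state $u$ satisfies $\Ab\cdot\nabla u=0$, so its eigenvalue equation also reads $\Delta u=Vu$. Both $u$ and $F>0$ are constant on $\partial\cB$, hence $w=u-cF\in H^1_0(\cB)$ for some constant $c$. Then $\int_\cB(|\nabla w|^2+V|w|^2)\dd x=0$, that is, $u=cF$.
\end{proof}

For $t\in[0,R]$ set
\[
\psi(t)=f(R-t),\qquad g(t)=\psi'(t)^2+k^2\psi(t)^2 .
\]
The power series of $(f')^2+k^2f^2$ has non-negative coefficients and constant term $k^2$. Therefore
\begin{equation}\label{eq:g}
g'\le0\ \text{ on }[0,R],\qquad g(R)=k^2>0.
\end{equation}

\begin{remark}
Although we shall not use it, we recall from \cite{KL} why $\cA$ contains all pairs with $0<b<\min\{R^{-2},4\sqrt{-\beta}\,R^{-3/2}\}$. The angular mode $e^{\ii m\theta}$ feels the potential $(m/r-br/2)^2$, which is smallest for $m=0$ when $br^2<1$. Moreover, $\qf_\cB[1]=\pi b^2R^4/8+2\pi R\beta<0$.
\end{remark}

\section{The area of a collar}\label{sec:collar}

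For a bounded domain $U\subset\R^2$ we denote the distance to the boundary, the in-radius and the collar of width $t$ by
\[
\rho_U(x)=\operatorname{dist}(x,\partial U),\qquad r_U=\max_U\rho_U,\qquad C_t(U)=\{x\in U\colon\rho_U(x)<t\}.
\]
The function $\rho_U$ is Lipschitz, and $|\nabla\rho_U|=1$ at every point of $U$ where it is differentiable, hence almost everywhere. In particular, its level sets have zero area.

We use two textbook facts on bounded convex sets \cite{Sch}. Their perimeter is monotone under inclusion. The neighbourhood $K^t=\{x\colon\operatorname{dist}(x,K)<t\}$ of such a set $K\neq\emptyset$ obeys Steiner's formulas
\begin{equation}\label{eq:steiner}
|K^t|=|K|+t\per K+\pi t^2,\qquad \per K^t=\per K+2\pi t,
\end{equation}
where the perimeter of a segment is twice its length. We need \eqref{eq:steiner} only for polygons and segments.

\begin{lem}\label{lem:collar}
For $0<t\le r_\Omega$ one has $|C_t(\Omega)|\le Lt-\pi t^2$.
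\end{lem}

\begin{proof}
We first show that every simple polygon $P$, regarded as an open set, satisfies
\begin{equation}\label{eq:polygon}
|C_t(P)|-t\per P\le-\pi t^2,\qquad 0<t\le r_P.
\end{equation}

\emph{Convex polygons.} For $0<s<r_P$ the set $P_s=\{x\in P\colon\rho_P(x)>s\}$ is a convex polygon whose $s$-neighbourhood lies in $P$. Hence $\per P_s+2\pi s\le\per P$. As $|C_t(P)|=\int_0^t\per P_s\dd s$, we obtain \eqref{eq:polygon}.

\emph{Non-convex polygons.} We use induction on the number of vertices. There is a triangle $T$ outside $P$ such that two of its sides are sides of $P$, while the third side $e$ meets $\partial P$ only at its endpoints (Lemma~\ref{lem:app}\,(i)). Attaching $T$ to $P$ gives a simple polygon $P'\supset P$ with fewer vertices and with $r_{P'}\ge r_P$. We claim that
\begin{equation}\label{eq:inclusion}
C_t(P)\cup\operatorname{int}T\ \subset\ C_t(P')\cup(T^t\setminus e^t).
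\end{equation}
Indeed, a point $x$ of the left-hand side lies in $P'$. If $x\notin C_t(P')$, its distance to $\partial P'$ is at least $t$. Then $x\notin e^t$ because $e\subset\partial P'$, and $x\in T^t$ because $\partial P\subset\partial P'\cup\partial T$.

The union on the left of \eqref{eq:inclusion} is disjoint, and by \eqref{eq:steiner}
\[
|T^t\setminus e^t|=|T|+t(\per T-\per e)=|T|+t(\per P-\per P').
\]
Taking areas in \eqref{eq:inclusion} thus gives
\[
|C_t(P)|-t\per P\le|C_t(P')|-t\per P',
\]
which completes the induction.

\emph{The domain $\Omega$.} Take inscribed simple polygons $P_n$, so that $\per P_n\le L$, each $x\in\Omega$ lies in $P_n$ for large $n$, and $\rho_{P_n}(x)\to\rho_\Omega(x)$ (Lemma~\ref{lem:app}\,(ii)). Let $t<r_\Omega$. Then $t<r_{P_n}$ for large $n$, and each point of $C_t(\Omega)$ eventually lies in $C_t(P_n)$. Fatou's lemma and \eqref{eq:polygon} yield
\[
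|C_t(\Omega)|\le\liminf_{n\to\infty}|C_t(P_n)|\le Lt-\pi t^2 .
\]
The case $t=r_\Omega$ follows by letting $t\uparrow r_\Omega$.
\end{proof}

\section{The isoperimetric inequality}\label{sec:main}

Let $\Omega_t=\{x\in\Omega\colon\rho_\Omega(x)>t\}$. The geometric hypothesis of \cite{KL} is the following.

\begin{dfn}\label{def:sub}
The domain $\Omega$ is sub-ordinate to $\cB$ if, for some $x_0\in\R^2$,
\[
\int_{\partial\Omega_t}|x+x_0|^2\dd\cH^1(x)\le2\pi(R-t)^3\qquad\text{for almost every }t\in(0,r_\Omega).
\]
\end{dfn}

Nothing changes here if $\partial\Omega_t$ is replaced by the level set $\{x\in\Omega\colon\rho_\Omega(x)=t\}$. The two sets differ only by local maxima of $\rho_\Omega$, where $\rho_\Omega$ is not differentiable. Such points have zero area, so by the co-area formula they have zero length on almost every level.

\begin{thm}[Kachmar--Lotoreichik]\label{thm:main}
Let $\Omega\subset\R^2$ be a bounded simply connected $C^2$ domain, sub-ordinate to the disk $\cB$ of the same perimeter, and let $(\beta,b)$ belong to the set $\cA$ in \eqref{eq:A}. Then
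\[
\lambda_1^{\beta,b}(\Omega)\le\lambda_1^{\beta,b}(\cB),
\]
with equality exactly when $\Omega$ is congruent to $\cB$.
\end{thm}

\begin{proof}
By translation invariance, equality holds if $\Omega$ is a disk, and we may take $x_0=0$. Suppose that $\Omega$ is not a disk and put $r=r_\Omega$. The inscribed disk has smaller area than $\Omega$, so Lemma~\ref{lem:collar} gives
\[
\pi r^2<|\Omega|=|C_r(\Omega)|\le2\pi Rr-\pi r^2 .
\]
Hence $r<R$. The area $|C_t(\cB)|=Lt-\pi t^2$ is strictly increasing on $[0,R]$, whereas $|C_t(\Omega)|=|\Omega|$ for $t\ge r$. The lemma therefore implies
\begin{equation}\label{eq:areas}
|\Omega|<|\cB|\qquad\text{and}\qquad|C_t(\Omega)|\le|C_t(\cB)|\quad\text{for }0<t\le R.
\end{equation}

Let $k$, $\psi$ and $g$ be as in Section~\ref{sec:disk}. For $U=\Omega$ and $U=\cB$ consider the positive Lipschitz function $u_U=\psi\circ\rho_U$. Since $u_U$ is real and $|\nabla\rho_U|=1$ almost everywhere,
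\begin{equation}\label{eq:energy}
\qf_U[u_U]+k^2\|u_U\|^2_{L^2(U)}
=\int_Ug(\rho_U)\dd x+\frac{b^2}{4}\int_U|x|^2u_U^2\dd x+\beta L\psi(0)^2 .
\end{equation}
This vanishes for $U=\cB$, because $u_\cB(x)=f(|x|)$ is a ground state. We compare the three terms on the right for the two domains.

For the first term, insert $g(\rho)=k^2+\int_\rho^R|g'(t)|\dd t$, which holds by \eqref{eq:g}. Fubini's theorem gives
\[
\int_Ug(\rho_U)\dd x=k^2|U|+\int_0^R|g'(t)|\,|C_t(U)|\dd t,
\]
and by \eqref{eq:areas} this is strictly smaller for $\Omega$ than for $\cB$. For the second term, the co-area formula and sub-ordinacy give
\begin{align*}
\int_\Omega|x|^2u_\Omega^2\dd x
&=\int_0^r\psi(t)^2\int_{\partial\Omega_t}|x|^2\dd\cH^1\dd t\\
&\le\int_0^R\psi(t)^2\,2\pi(R-t)^3\dd t
=\int_\cB|x|^2u_\cB^2\dd x .
\end{align*}
The third term is the same for both domains. Thus \eqref{eq:energy} is negative for $U=\Omega$, and \eqref{eq:ev} yields $\lambda_1^{\beta,b}(\Omega)<-k^2=\lambda_1^{\beta,b}(\cB)$.
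\end{proof}

\begin{remark}
The curvature of $\partial\Omega$ appears nowhere in the argument. The theorem and its proof remain valid, word for word, for Lipschitz boundaries.
\end{remark}

\appendix

\section{Two standard facts on polygons}\label{app}

Part (i) below, together with the idea of its proof, is Toussaint's one-mouth theorem \cite{T}.

\begin{lem}\label{lem:app}
{\rm(i)} For every non-convex simple polygon $P$ there is a triangle outside $P$ such that two of its sides are sides of $P$ and the third meets $\partial P$ only at its endpoints.

{\rm(ii)} There are simple polygons $P_n$ with $\per P_n\le L$ such that each $x\in\Omega$ lies in $P_n$ for large $n$, and $\rho_{P_n}(x)\to\rho_\Omega(x)$.
\end{lem}

\begin{proof}
(i) The boundary of the convex hull of $P$ contains a segment $e_0$ that joins two vertices of $P$ and otherwise avoids $\overline P$. With one of the two arcs of $\partial P$ between these vertices, it bounds a simple polygon $Q$ outside $P$. If $Q$ has $m$ sides, then $m-1$ of them are sides of $P$, while a triangulation of $Q$ by diagonals has $m-2$ triangles. So one triangle contains two of these sides. Its third side is $e_0$ or a diagonal of $Q$.

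(ii) Let $\gamma\colon\R/L\Z\to\partial\Omega$ be the arc-length parametrization, and let $\gamma_n$ be its piecewise affine interpolant at the points $jL/n$. Then $\gamma_n$ has length at most $L$, and $\gamma_n\to\gamma$ uniformly. As $\partial\Omega$ is locally a graph, there is $\delta>0$ such that on every interval of length $3\delta$ the projection of $\gamma$ to some line is strictly monotone. Once $L/n<\delta$, the same holds for $\gamma_n$ on intervals of length $\delta$. So $\gamma_n$ separates distinct parameters at distance at most $\delta$. For large $n$ it separates all other pairs too, by uniform convergence, and hence bounds a simple polygon $P_n$.

Given $x\in\Omega$, the winding numbers of $\gamma_n$ and $\gamma$ about $x$ eventually agree, so $x\in P_n$. Finally, $|\rho_{P_n}(x)-\rho_\Omega(x)|\le\sup|\gamma_n-\gamma|\to0$.
\end{proof}

\end{document}
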